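\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Crepant contractions and spherical twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbf R}
\newcommand{\Ld}{\mathbf L}
\newcommand{\D}{\operatorname{D}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the autoequivalences of derived categories which arise from birational contractions. The main point is that once the exceptional locus of a crepant contraction is large enough, the cohomology of its normal bundle is dictated by the fact that it can be contracted. We use this to prove

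\begin{thm}
\label{main}
Let $f\colon X\to Y$ be a crepant resolution of a projective variety, and let $Z$ be a non-singular irreducible component of the singular locus of $Y$. Suppose that the scheme $E=f^{-1}(Z)$ is a local complete intersection with rational singularities. Write $j\colon E\to X$ and $\pi\colon E\to Z$ for the natural maps, and put
\[c=\dim X-\dim E,\qquad d=\dim E-\dim Z.\]
If $d>c$ then the functor
\[\Phi=j_*\circ\Ld\pi^*\colon\D(Z)\lra\D(X)\]
is spherical. Its twist is an autoequivalence of $\D(X)$, no non-zero power of which is standard.
\end{thm}

An autoequivalence is standard if it is composed of shifts, automorphisms and tensor products with line bundles. The inequality $d>c$ says that $f$ fails to be semismall over the generic point of $Z$. The Mukai contractions, which have $d=c$, show that it cannot be relaxed. There is no restriction on the dimension, and $\pi$ need not be flat.

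Mirror symmetry predicts that a birational contraction of a Calabi--Yau variety should produce an autoequivalence of its derived category. This idea goes back to M.~Kontsevich, and was developed by P.~Seidel and R.P.~Thomas \cite{ST}, B.~Szendr\H{o}i \cite{Sz} and R.P.~Horja \cite{Ho}. Horja constructed the twist for a flat fibration $E\to Z$ of non-singular varieties, provided that the normal bundle $N$ of $E$ satisfies
\begin{equation}
\label{horja}
\R\pi_*\OO_E=\OO_Z,\qquad \R\pi_*(\wedge^iN)=0\quad\text{for }0<i<c.
\end{equation}
This leaves the problem of deciding which contractions satisfy (\ref{horja}). The second condition is empty for divisors. For small contractions it has, as far as we know, only been verified when $N$ can be computed explicitly, as for the standard flops or the fivefold flop studied by E.~Segal \cite{Se}. Other constructions of twists apply to contractions with one-dimensional fibres \cite{BB,DW} and to suitable variations of GIT quotients \cite{HS}. For $K$-negative contractions, D.~Wu and N.~Zhang \cite{WZ} have recently obtained exceptional objects from divisors contracted to a point and from certain surfaces in fourfolds. We shall show that in the situation of Theorem \ref{main} the condition (\ref{horja}) always holds.

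\medskip

To see how this comes about, take $Z$ to be a point. Let $y_1,\dots,y_k$ be functions on $Y$ generating its ideal. Each linear combination $g=\sum\xi_iy_i$ vanishes on $E$, so defines a section $dg$ of $N^*$. Let $C_\xi\subset E$ be the zero scheme of this section. These schemes are the fibres of a morphism
\[q\colon\Lambda\lra\A^k,\]
and since $f$ is crepant, $\Lambda$ has trivial canonical bundle. The derived fibre of $\R q_*\OO_\Lambda$ at the origin is the sum of all the groups $H^p(E,\wedge^iN)$. On the other hand, J.~Koll\'ar's torsion-freeness theorem allows us to compute $\R q_*\OO_\Lambda$ as soon as we know that the general fibre of $q$ is a Calabi--Yau variety in the strict sense.

Most of the work lies in establishing this last fact. Along the non-singular part of $E$, the scheme $C_\xi$ is the critical locus of $g$, and can be studied using vanishing cycles. Because $f$ is an isomorphism on a punctured neighbourhood of $E$, all the vanishing cohomology outside the middle degree comes from $E$. This gives a Lefschetz theorem for $C_\xi\subset E$ which requires no ampleness of $N^*$.

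\medskip

When $E$ is non-singular one can weaken the other hypotheses. Define the \emph{defect} of a proper morphism $V\to W$ with $V$ irreducible to be
\[\dim (V\times_WV)-\dim V.\]

\begin{thm}
\label{second}
Let $f\colon X\to Y$ be a crepant resolution of a projective variety and $Z\subsetneq Y$ a non-singular closed subvariety. Suppose that $E=f^{-1}(Z)_{\mathrm{red}}$ is non-singular, and that $N^*$ is nef on the fibres of $\pi$. Let $U$ be an open neighbourhood of $Z$ and let $\delta$ be the defect of $f$ over $U\setminus Z$.
\begin{description}
\item[(a)] If $d>c+2\delta$ then (\ref{horja}) holds.
\item[(b)] If $d=c+2\delta$ then (\ref{horja}) holds if and only if a general fibre $F$ of $\pi$ satisfies $\sum_i(-1)^i\chi(F,\wedge^iN|_F)=2$.
\end{description}
Whenever (\ref{horja}) holds, so do the conclusions of Theorem \ref{main}.
\end{thm}

The bound in (a) is sharp for every $\delta$. In the special case when $Z$ is a point and $N^*$ is ample, the vanishing in (a) follows directly from Le Potier's theorem and Serre duality. Our proof adapts M.~Schneider's proof of that theorem (see \cite[Section 7.3]{La}), with a bound on the defect taking the place of ampleness.

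We do not prove the mirror symmetry prediction for all contractions. The methods used here give no twist when $Z$ is singular, when $E$ is not a local complete intersection, or when $d<c$. It seems likely that in general $Z$ will have to be replaced by a non-commutative space, as already happens for threefolds \cite{DW}.

\medskip

In Section 2 we recall the definition of a spherical functor and reduce both theorems to (\ref{horja}). Section 3 introduces the fibration $q$ and states Theorem \ref{fibre}, which describes its general fibre. Granting this, we prove Theorem \ref{main} in Section 4. Theorem \ref{fibre} is proved in Section 5, and Theorem \ref{second} in Section 6.

\medskip

\noindent{\bf Notation.} We work over $\C$, and varieties are irreducible. A crepant resolution is a projective birational morphism $f\colon X\to Y$ from a non-singular variety to a normal Gorenstein variety with $f^*\omega_Y=\omega_X$. It has connected fibres and is an isomorphism over the non-singular locus of $Y$. We write $\D(X)$ for the bounded derived category of coherent sheaves, and $G^\vee$ for the derived dual of a complex $G$. Constructible sheaves are taken in the classical topology.

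\section{Spherical functors}

This section collects the categorical facts we need. Let $\Phi\colon\D(Z)\to\D(X)$ be an integral functor between non-singular projective varieties, with right adjoint $\Psi$. Taking cones of kernels gives the \emph{cotwist} $\Theta$ and the \emph{twist} $T$, which fit into triangles
\[\id\lra\Psi\Phi\lra\Theta,\qquad \Phi\Psi\lra\id\lra T.\]
Let $S_Z$ and $S_X$ denote the Serre functors.

\begin{defn}
The functor $\Phi$ is \emph{spherical} if $\Theta$ is an equivalence and $S_X\Phi\Theta\cong\Phi S_Z$.
\end{defn}

\noindent The following result is due to R.~Rouquier, R.~Anno and T.~Logvinenko \cite{AL}. We use the formulation of N.~Addington \cite{Ad}.

\begin{thm}
\label{twist}
If $\Phi$ is spherical then $T$ is an equivalence, and $T\Phi\cong\Phi\Theta[1]$.
\end{thm}

Now take $f$, $Z$ and $E$ as in Theorem \ref{main} or Theorem \ref{second}, with $d\geq c$. In both cases $E$ is normal and connected, hence a variety, and $j$ is a regular embedding. Put
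\[G_i=\R\pi_*(\wedge^iN),\qquad \LL=\omega_Z\otimes\omega_Y^{-1}|_Z.\]
The complexes $G_i$ are perfect because $Z$ is non-singular.

\begin{lemma}
\label{dual}
There are isomorphisms $G_i^\vee\cong G_{c-i}\otimes\LL^{-1}[d]$.
\end{lemma}

\begin{proof}
Adjunction gives $\omega_E=\omega_X|_E\otimes\det N$. Since $f$ is crepant,
\[\pi^!\OO_Z=\det N\otimes\pi^*\LL^{-1}[d].\]
Now use Grothendieck duality and the identity $\wedge^iN^*\otimes\det N=\wedge^{c-i}N$.
\end{proof}

The next result is Horja's criterion \cite{Ho}. We include a proof since $E$ may be singular and $\pi$ need not be flat.

\begin{prop}
\label{criterion}
If (\ref{horja}) holds then $\Phi=j_*\Ld\pi^*$ is spherical, and no non-zero power of its twist is standard.
\end{prop}

\begin{proof}
The right adjoint of $\Phi$ is $\R\pi_*j^!$, and $j^!(-)=\Ld j^*(-)\otimes\det N[-c]$. Since $\mathcal Tor_i^{\OO_X}(\OO_E,\OO_E)=\wedge^iN^*$, the functor $j^!j_*$ has a kernel on $E\times E$ whose $i$th cohomology sheaf is $\Delta_*(\wedge^iN)$. Pushing this forward by $\pi\times\pi$ gives the kernel $K$ of $\Psi\Phi$. Thus $K$ has a filtration with factors $\Delta_*G_i[-i]$.

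By (\ref{horja}) and Lemma \ref{dual}, the only non-zero $G_i$ are $G_0=\OO_Z$ and $G_c=\LL[-d]$. So $K$ has two cohomology sheaves, namely $\OO_\Delta$ in degree zero and $\Delta_*\LL$ in degree $c+d$. The unit $\OO_\Delta\to K$ is non-zero because $\Phi$ is non-zero. It therefore induces a non-zero scalar on $H^0$, and
\[\Theta(-)\cong(-)\otimes\LL[-c-d].\]
This is an equivalence. The isomorphism $S_X\Phi\Theta\cong\Phi S_Z$ follows from the projection formula and the equality $\dim X-c-d=\dim Z$.

By Theorem \ref{twist}, for any integer $l$ the object $T^l(\OO_E)$ is a sheaf shifted by $l(1-c-d)$. But $T(\OO_x)=\OO_x$ for $x\notin E$. A standard autoequivalence shifts all sheaves by the same amount, and $c+d\geq2$, so $T^l$ is standard only if $l=0$.
\end{proof}

\section{The conormal fibration}

In this section we assemble the complexes $G_i$ into a single direct image. The construction is the geometric technique of G.~Kempf, A.~Lascoux and J.~Weyman \cite[Chapter 5]{We}, applied to the conormal bundle. Until the end of Section 5 we assume the hypotheses of Theorem \ref{main}, and put
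\[r=d-c>0.\]

The condition (\ref{horja}) is local on $Z$. We may therefore replace $Y$ by an affine open subset meeting $Z$ on which $\omega_Y$ is trivial. Choose generators $y_1,\dots,y_k$ of the ideal of $Z$. They also generate the ideal of $E$, so their classes $dy_i$ define a surjection $\OO_E^{\oplus k}\to N^*$.

\begin{defn}
Let $\Lambda\subset E\times\A^k$ be the total space of the kernel of this surjection. The \emph{conormal fibration} is the projective morphism
\[q\colon\Lambda\lra Z\times\A^k\]
obtained by restricting $\pi\times\id$.
\end{defn}

\noindent Thus the fibre of $q$ over $(z,\xi)$ is the zero scheme of $\sum\xi_i\,dy_i$ on $\pi^{-1}(z)$.

\begin{lemma}
\label{koszul}
The variety $\Lambda$ has rational singularities and $\omega_\Lambda\cong\OO_\Lambda$. If $\iota\colon Z\to Z\times\A^k$ is the zero section then
\[\Ld\iota^*\,\R q_*\OO_\Lambda\cong\bigoplus_{i=0}^cG_i[i].\]
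\end{lemma}

\begin{proof}
Being a vector bundle over $E$, the variety $\Lambda$ has rational singularities. It is the zero scheme of a regular section of the pullback of $N^*$ to $E\times\A^k$. Hence $\omega_\Lambda$ is the pullback of $\omega_E\otimes\det N^*=\omega_X|_E$, which is trivial.

The Koszul complex of this section resolves $\OO_\Lambda$, and its differentials vanish along $E\times\{0\}$. Its restriction there is thus $\bigoplus\wedge^iN[i]$. The morphisms $\iota$ and $\pi\times\id$ are Tor-independent, so base change gives the result.
\end{proof}

The geometric content of Theorem \ref{main} is the following statement, whose proof occupies Section 5.

\begin{thm}
\label{fibre}
The morphism $q$ is surjective. Its general fibre $C$ is connected, has dimension $r$, and satisfies $H^p(C,\OO_C)=0$ for $0<p<r$.
\end{thm}

\section{The vanishing theorem and the twist}

Here we deduce Theorem \ref{main} from Theorem \ref{fibre}.

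\paragraph{(4.1)} We need two results of Koll\'ar \cite[Theorem 2.1 and Proposition 7.6]{Ko}. Let $h\colon V\to B$ be a surjective projective morphism of quasi-projective varieties, where $V$ has rational singularities and $B$ is non-singular. Then the sheaves $\R^ph_*\omega_V$ are torsion-free. If moreover the general fibre is connected of dimension $r$, then $\R^rh_*\omega_V\cong\omega_B$. These are stated in \cite{Ko} for non-singular projective varieties, and one reduces to that case by compactifying and resolving.

\paragraph{(4.2)} \emph{The sheaf $\R^pq_*\OO_\Lambda$ is invertible for $p=0$ and $p=r$, and is zero otherwise.}

\begin{proof}
By Lemma \ref{koszul} and (4.1) all these sheaves are torsion-free. If $p\neq0,r$ then Theorem \ref{fibre} shows that $\R^pq_*\OO_\Lambda$ vanishes at the generic point, so it is zero. The case $p=r$ is the second statement of (4.1). Finally $q_*\OO_\Lambda=\OO_{Z\times\A^k}$ by Stein factorisation, because the general fibre is connected and the base is normal.
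\end{proof}

\paragraph{(4.3)} \emph{The condition (\ref{horja}) holds.}

\begin{proof}
By (4.2) and Lemma \ref{koszul}, the complex $\bigoplus G_i[i]$ has exactly two non-zero cohomology sheaves, and both are line bundles. A line bundle on a variety is indecomposable, so at most two of the $G_i$ are non-zero.

Now $G_0\neq0$, and hence $G_c\neq0$ by Lemma \ref{dual}. It follows that $G_i=0$ for $0<i<c$, and that $G_0$ has only one cohomology sheaf. This must be $\pi_*\OO_E$. It is an $\OO_Z$-algebra which is locally free of rank one, so it equals $\OO_Z$.
\end{proof}

\paragraph{(4.4)} Theorem \ref{main} now follows from Proposition \ref{criterion}. To see that it fails for $d=c$, take a Mukai contraction, in which $E=\PP^d$ is contracted to a point and $N=\Omega^1_{\PP^d}$, with $d\geq2$. Then $H^i(E,\wedge^iN)=\C$ for $0\leq i\leq d$, and $\OO_E$ is a $\PP$-object rather than a spherical one (see \cite{ADM}).

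\section{Vanishing cycles}

In this section we prove Theorem \ref{fibre}. The first step is to reduce to an isolated singularity.

Intersect $Y$ with $\dim Z$ general hyperplanes to obtain $Y'$, and put $X'=f^{-1}(Y')$. By Bertini's theorem $X'$ is non-singular of dimension
\[m=c+d=2c+r.\]
The intersection $Y'\cap Z$ is a reduced finite set of general points of $Z$. Fix one of them, $z$. Since $Z$ is a component of the singular locus, we may shrink $Y'$ so that $f\colon X'\to Y'$ is an isomorphism away from $z$.

The fibre $F=\pi^{-1}(z)$ is a projective variety of dimension $d$ with rational singularities. It is cut out in $X'$ by the functions $y_i$, and is regularly embedded with normal bundle $N|_F$. Write $F^\circ$ for its non-singular locus, whose complement has codimension at least two.

We shall use the fact that rational singularities are Du Bois \cite{Kov}. This implies that for a projective scheme $V$ with rational singularities, the natural maps
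\begin{equation}
\label{dubois}
H^p(V,\C)\lra H^p(V,\OO_V)
\end{equation}
are surjective.

\begin{lemma}
\label{acyclic}
One has $H^p(F,\OO_F)=0$ for $p>0$.
\end{lemma}

\begin{proof}
The canonical bundle of $X'$ is pulled back from $Y'$, so $\R^pf_*\OO_{X'}=0$ by Grauert--Riemenschneider vanishing. The group $H^p(F,\C)$ is the stalk of $\R^pf_*\C$ at $z$. The surjection (\ref{dubois}) for $F$ therefore factors through the analytic stalk of $\R^pf_*\OO_{X'}$, which is zero.
\end{proof}

The decomposition theorem \cite[6.2.5]{BBD} gives a splitting
\begin{equation}
\label{decomp}
\R f_*\Q_{X'}[m]\cong I\oplus V,
\end{equation}
where $I$ is the intersection complex of $Y'$ and $V$ is a complex supported at $z$. The stalk of $I$ at $z$ lies in negative degrees, and its costalk in positive degrees.

\begin{lemma}
\label{nonempty}
Every section of $N^*|_F$ has a zero.
\end{lemma}

\begin{proof}
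Since $r>0$, the splitting (\ref{decomp}) identifies the perverse cohomology of $\R f_*\Q_{X'}[m]$ in degrees $-r$ and $r$ with the vector spaces
\[H^{-r}(V)=H^{2c}_F(X',\Q)=\Q\cdot[F],\qquad H^r(V)=H^{2d}(F,\Q).\]
Let $\eta$ be the class of an ample line bundle on $X'$. By the relative hard Lefschetz theorem \cite[6.2.10]{BBD}, multiplication by $\eta^r$ is an isomorphism between these spaces. Thus the intersection number $\eta^r\cdot F\cdot F$ is non-zero. The self-intersection formula \cite[Corollary 6.3]{Fu} gives $F\cdot F=c_c(N|_F)\cap[F]$, so the top Chern class of $N^*|_F$ does not vanish.
\end{proof}

Since $z$ was general and $q$ is proper, it follows that $q$ is surjective. Now choose a general $\xi\in\A^k$, put $g=\sum\xi_iy_i$, and let $C\subset F$ be the zero scheme of $dg$. This is a general fibre of $q$, so it has pure dimension $r$ and rational singularities. The sections $dy_i$ generate $N^*|_F$, and the functions $y_i$ have no common zero outside $F$. Bertini's theorem therefore shows that
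\begin{description}
\item[(i)] the section $dg$ vanishes transversally along $C^\circ=C\cap F^\circ$,
\item[(ii)] the set $\Sigma=C\setminus C^\circ$ has dimension at most $r-2$,
\item[(iii)] the hypersurface $X_0=\{g=0\}\subset X'$ is non-singular outside $F$.
\end{description}

Recall the vanishing cycle functor
\[\phi_g(K)=\big(\R\Gamma_{\{\re g\geq0\}}K\big)\big|_{\{g=0\}}.\]
It commutes with proper direct images and preserves perverse sheaves \cite[Section 8.6 and Corollary 10.3.13]{KS}. Put $\phi=\phi_g(\Q_{X'})$. Then $\phi[m]$ is perverse, and by (iii) it is supported on $F$. The inclusion $F\subset\{\re g\geq0\}$ gives a morphism of complexes on $F$
\[u\colon\R\Gamma_F(\Q_{X'})\lra\phi.\]
We describe $u$ first globally and then locally.

\begin{lemma}
\label{global}
The map $u\colon H^l_F(X',\Q)\to H^l(F,\phi)$ is surjective for $l\neq m$.
\end{lemma}

\begin{proof}
Push forward to $Y'$ and use (\ref{decomp}). The map becomes the sum of the natural maps $\R\Gamma_z(V)\to\phi_g(V)$ and $\R\Gamma_z(I)\to\phi_g(I)$ on cohomology of degree $l-m$. The first is an isomorphism because $V$ is supported at $z$. The complex $\phi_g(I)$ is perverse, and is supported at $z$ since it is a summand of $\R f_*\phi[m]$. So it has cohomology only in degree zero.
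\end{proof}

\begin{lemma}
\label{local}
Over $F^\circ$ the morphism $u$ is isomorphic to the restriction map $\Q_{F^\circ}[-2c]\to\Q_{C^\circ}[-2c]$.
\end{lemma}

\begin{proof}
The source of $u$ is $\Q_{F^\circ}[-2c]$ by the Thom isomorphism. At points of $F^\circ\setminus C$ the function $g$ is a submersion, so $\phi$ vanishes there. It remains to show that $u$ is an isomorphism on stalks at points of $C^\circ$.

Near such a point choose local equations $s_1,\dots,s_c$ for $F$ and write $g=\sum s_it_i$. By (i), the functions $s_i$ and $t_i$ form part of a coordinate system. If $B$ is a small ball in these coordinates, the map on stalks is
\[H^*\big(B,B\cap\{s\neq0\}\big)\lra H^*\big(B,B\cap\{\re g<0\}\big).\]
For small $\epsilon$, the inclusion of the sphere $\{t=-\bar s,\ |s|=\epsilon\}$, with the remaining coordinates set to zero, into either of the two open subsets is a homotopy equivalence. So the map is an isomorphism.
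\end{proof}

We have no description of $\phi$ along the singular locus of $F$. The next lemma makes one unnecessary.

\begin{lemma}
\label{extend}
The isomorphism $\Q_{C^\circ}[-2c]\to\phi|_{F^\circ}$ of Lemma \ref{local} extends to a morphism $v\colon\Q_C[-2c]\to\phi$ on $F$.
\end{lemma}

\begin{proof}
Morphisms $\Q_C[-2c]\to\phi$ are elements of $H^{2c}_C(F,\phi)$. By excision there is an exact sequence
\[H^{2c}_C(F,\phi)\lra H^{2c}_{C^\circ}(F^\circ,\phi)\lra H^{2c+1}_\Sigma(F,\phi).\]
Since $\phi[m]$ is perverse, $H^l_\Sigma(F,\phi)=0$ for $l<m-\dim\Sigma$. By (ii) we have $m-\dim\Sigma\geq2c+2$, so the last group vanishes.
\end{proof}

\begin{prop}
\label{lefschetz}
For $p<r$, the image of $H^p(C,\Q)$ in $H^p(C^\circ,\Q)$ is contained in the image of $H^p(F^\circ,\Q)$.
\end{prop}

\begin{proof}
Take $\alpha\in H^p(C,\Q)$. The class $v(\alpha)$ lies in $H^{p+2c}(F,\phi)$, and $p+2c<m$. By Lemma \ref{global} we can write $v(\alpha)=u(\beta)$. Restrict this equation to $F^\circ$. By Lemma \ref{local}, $\beta$ becomes a class in $H^p(F^\circ,\Q)$ whose restriction to $C^\circ$ is that of $\alpha$.
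\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{fibre}.}
The variety $F^\circ$ is connected and $C^\circ$ is dense in $C$. Thus the case $p=0$ of Proposition \ref{lefschetz} shows that $C$ is connected.

Suppose $0<p<r$. If $M$ is a non-singular quasi-projective variety with a normal crossing compactification $\overline M$, Deligne's Hodge filtration \cite{De} satisfies
\[H^p(M,\C)/\operatorname{Fil}^1=H^p(\overline M,\OO_{\overline M}).\]
Both $F$ and $C$ have rational singularities. Compactifying by resolutions of them, we find that this quotient is $H^p(F,\OO_F)$ for $M=F^\circ$, and $H^p(C,\OO_C)$ for $M=C^\circ$.

The first group is zero by Lemma \ref{acyclic}. Restriction preserves the Hodge filtration, so the image of $H^p(F^\circ,\C)$ in $H^p(C^\circ,\C)$ lies in $\operatorname{Fil}^1$. By Proposition \ref{lefschetz} the composite
\[H^p(C,\C)\lra H^p(C^\circ,\C)/\operatorname{Fil}^1=H^p(C,\OO_C)\]
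is therefore zero. But this composite is the surjection (\ref{dubois}). Hence $H^p(C,\OO_C)=0$.
\qed

\section{Non-singular exceptional loci}

In this section we prove Theorem \ref{second}, so $Y$ is once again projective. We shall bound the cohomological amplitude of $G_i$ on one side, and use duality and crepancy to bound it on the other. This way of forcing a complex to vanish is familiar from \cite{BKR,Br}.

Put $n=\dim X$. Let $\sigma\colon\tilde X\to X$ be the blow-up along $E$, with exceptional divisor $P$ and projection $\rho\colon P\to E$. The line bundle $\OO_P(1)=\OO_{\tilde X}(-P)|_P$ satisfies $\rho_*\OO_P(1)=N^*$. The first lemma is a standard use of the nefness of $N^*$; compare \cite{AW}.

\begin{lemma}
\label{bpf}
One has $\R\pi_*\OO_E=\OO_Z$. Moreover there is a morphism $h\colon\tilde X\to W$ of projective varieties over $Y$ with $h_*\OO_{\tilde X}=\OO_W$, and a line bundle $A$ on $W$, ample over $Y$, such that $h^*A=\OO_{\tilde X}(-P)$.
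\end{lemma}

\begin{proof}
A curve in $\tilde X$ mapping to a point of $Y$ either lies in $P$ or is disjoint from it. Hence $-P$ is nef over $Y$. The divisor $-P-K_{\tilde X}$ is numerically equivalent to $-cP$ over $Y$, so it is nef over $Y$. It is also big over $Y$, because $f\sigma$ is birational.

Relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM} shows that $\OO_{\tilde X}(-P)$ has no higher direct images on $Y$. Since $\R\sigma_*\OO_{\tilde X}(-P)=\mathcal I_E$, we obtain $\R f_*\mathcal I_E=f_*\mathcal I_E=\mathcal I_Z$. Together with $\R f_*\OO_X=\OO_Y$ this gives the first claim.

By the base point free theorem \cite[Theorem 3-1-1]{KMM}, the bundle $\OO_{\tilde X}(-lP)$ is generated over $Y$ for all large $l$. These bundles define the same contraction $h$, and descend to line bundles $A_l$ on $W$ which are ample over $Y$. Take $A=A_{l+1}\otimes A_l^{-1}$.
\end{proof}

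The key observation is that the defect does not increase on passing to $P$. The use of topology to control contractions in a smooth family goes back to J.A.~Wi\'sniewski \cite{Wi}.

\begin{lemma}
\label{defect}
The morphism $h|_P\colon P\to W$ has defect at most $\delta$.
\end{lemma}

\begin{proof}
Let $a\colon V\to B$ be any proper morphism with $V$ irreducible. Its defect is at most $\delta$ precisely when, for every $e$, the locus in $B$ with $e$-dimensional fibres has dimension at most $\dim V+\delta-2e$. Such a fibre has cohomology in degree $2e$ and none above. So this is equivalent to the condition
\[\R a_*\Q_V[\dim V]\in{}^p\!\D^{\leq\delta},\]
where ${}^p\!\D^{\leq\delta}$ refers to the perverse $t$-structure.

The section of $\OO_{\tilde X}(P)$ defining $P$ descends to a section of $A^{-1}$. Locally on $W$ there is thus a function $t$ such that $t\circ h$ is an equation for $P$. Since $P$ is non-singular, $t\circ h$ is a submersion along $P$, and its nearby cycle complex is $\Q_P$. Nearby cycles commute with proper direct images, so
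\[\R h_*\Q_P[n-1]=\psi_t\big(\R h_*\Q_{\tilde X}[n]\big)[-1].\]
Over $U\setminus Z$ the fibres of $h$ are contained in those of $f$, so there $\R h_*\Q_{\tilde X}[n]$ lies in ${}^p\!\D^{\leq\delta}$. The functor $\psi_t[-1]$ depends only on the restriction of a complex to $\{t\neq0\}$, and is $t$-exact \cite[Corollary 10.3.13]{KS}. The lemma follows.
\end{proof}

We now use the following form of the Akizuki--Nakano theorem, due to A.J.~Sommese, H.~Esnault and E.~Viehweg. It follows from \cite[Corollary 6.6]{EV} by Serre duality. If $a\colon V\to B$ is a morphism of projective varieties of defect at most $\delta$, with $V$ non-singular, and $M$ is ample on $B$, then
\begin{equation}
\label{nakano}
H^p(V,\Omega_V^l\otimes a^*M)=0\quad\text{for }p+l>\dim V+\delta.
\end{equation}

\begin{prop}
\label{upper}
For $0\leq i<c$ one has $H^p(G_i)=0$ whenever $p>i+\delta$.
\end{prop}

\begin{proof}
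Put $b=c-i\geq1$ and $e=\dim E$. By Bott's formula, $\R\rho_*\Omega^l_{P/E}(b)$ is zero for $l\geq b$, and equals $\wedge^bN^*$ for $l=b-1$. The bundle $\Omega_P^{e+b-1}$ has a filtration with factors
\[\rho^*\Omega_E^{e+b-1-l}\otimes\Omega^l_{P/E},\qquad l\geq b-1.\]
It follows that
\[\R\rho_*\big(\Omega_P^{e+b-1}(b)\big)=\omega_E\otimes\wedge^bN^*=\wedge^iN\otimes\omega_X|_E.\]

Let $H$ be a sufficiently ample line bundle on $Y$, and use the same letter for its pullbacks. Then $A^b\otimes H$ is ample on $W$. Since $\dim P=e+c-1$, Lemma \ref{defect} and (\ref{nakano}) give
\[H^p(E,\wedge^iN\otimes\omega_X|_E\otimes H)=0\quad\text{for }p>c-b+\delta=i+\delta.\]
By Serre's theorems, this group is the space of sections of the globally generated sheaf $H^p(G_i)\otimes\omega_Y\otimes H$ on $Z$. That sheaf must therefore be zero.
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{second}.}
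The first part of (\ref{horja}) is contained in Lemma \ref{bpf}. Take $0<i<c$ and a point $z\in Z$. By Proposition \ref{upper}, the derived fibre of $G_i$ at $z$ has cohomology in degrees at most $i+\delta$. By Lemma \ref{dual} and the same proposition applied to $G_{c-i}$, its dual has cohomology in degrees at most $c-i+\delta-d$. So the derived fibre is concentrated in degrees $p$ with
\[i+d-c-\delta\leq p\leq i+\delta.\]
If $d>c+2\delta$ this range is empty. Thus $G_i=0$, which proves (a).

If $d=c+2\delta$ the range is a single degree, so $G_i$ is a vector bundle placed in degree $i+\delta$. Call its rank $n_i$. We have $G_0=\OO_Z$ and $G_c=\LL[-d]$, and $c+d$ is even. Hence for a general fibre $F$,
\[\sum_{i=0}^c(-1)^i\chi(F,\wedge^iN|_F)=2+(-1)^\delta\sum_{0<i<c}n_i.\]
This proves (b). The last assertion is Proposition \ref{criterion}.
\qed

\begin{example}
Take $a\geq1$, and let $X_a\to Y_a$ be the blow-up of the vertex of the projective cone over the anticanonical embedding of $\PP^a$. This is a crepant resolution, with exceptional divisor $\PP^a$ and normal bundle $\omega_{\PP^a}$. Let $f$ be the product of two copies of this morphism, and let $Z$ be the point given by the two vertices. Then $E=\PP^a\times\PP^a$, and
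\[c=2,\qquad d=2a,\qquad\delta=a-1.\]
Thus $d=c+2\delta$. The K\"unneth formula gives $\Ext_X^{a+1}(\OO_E,\OO_E)=\C^2$, so $\OO_E$ is not spherical. The bound in Theorem \ref{second}(a) is therefore sharp for every $\delta$. When $a\geq2$ one has $d>c$, so the example also shows that in Theorem \ref{main} one cannot omit the assumption that $Z$ is a component of the singular locus.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ad} N. Addington, New derived symmetries of some hyperk\"ahler varieties, Algebr. Geom. 3 (2016).

\bibitem{ADM} N. Addington, W. Donovan and C. Meachan, Mukai flops and $\PP$-twists, J. Reine Angew. Math. 748 (2019).

\bibitem{AW} M. Andreatta and J.A. Wi\'sniewski, On contractions of smooth varieties, J. Algebraic Geom. 7 (1998).

\bibitem{AL} R. Anno and T. Logvinenko, Spherical DG-functors, J. Eur. Math. Soc. 19 (2017).

\bibitem{BBD} A.A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

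\bibitem{BB} A. Bodzenta and A. Bondal, Flops and spherical functors, Compos. Math. 158 (2022).

\bibitem{Br} T. Bridgeland, Flops and derived categories, Invent. Math. 147 (2002).

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, The McKay correspondence as an equivalence of derived categories, J. Amer. Math. Soc. 14 (2001).

\bibitem{De} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).

\bibitem{DW} W. Donovan and M. Wemyss, Noncommutative deformations and flops, Duke Math. J. 165 (2016).

\bibitem{EV} H. Esnault and E. Viehweg, Lectures on vanishing theorems, DMV Seminar 20, Birkh\"auser (1992).

\bibitem{Fu} W. Fulton, Intersection theory, second edition, Springer (1998).

\bibitem{HS} D. Halpern-Leistner and I. Shipman, Autoequivalences of derived categories via geometric invariant theory, Adv. Math. 303 (2016).

\bibitem{Ho} R.P. Horja, Derived category automorphisms from mirror symmetry, Duke Math. J. 127 (2005).

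\bibitem{KS} M. Kashiwara and P. Schapira, Sheaves on manifolds, Springer (1990).

\bibitem{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, Introduction to the minimal model problem, Adv. Stud. Pure Math. 10 (1987).

\bibitem{Ko} J. Koll\'ar, Higher direct images of dualizing sheaves I, Ann. of Math. 123 (1986).

\bibitem{Kov} S.J. Kov\'acs, Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink, Compositio Math. 118 (1999).

\bibitem{La} R. Lazarsfeld, Positivity in algebraic geometry II, Springer (2004).

\bibitem{Se} E. Segal, A new 5-fold flop and derived equivalence, Bull. Lond. Math. Soc. 48 (2016).

\bibitem{ST} P. Seidel and R.P. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001).

\bibitem{Sz} B. Szendr\H{o}i, Diffeomorphisms and families of Fourier--Mukai transforms in mirror symmetry, in Applications of algebraic geometry to coding theory, physics and computation, Kluwer (2001).

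\bibitem{We} J. Weyman, Cohomology of vector bundles and syzygies, Cambridge University Press (2003).

\bibitem{Wi} J.A. Wi\'sniewski, On deformation of nef values, Duke Math. J. 64 (1991).

\bibitem{WZ} D. Wu and N. Zhang, Indecomposability of derived categories and nef canonical divisors in dimensions three and four, arXiv:2610.39838.

\end{thebibliography}

\end{document}
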